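\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SL}{\operatorname{SL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Big Discriminants and Complete Families]{Big Discriminants and
Complete Families of Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benoist asked whether the discriminant lies on the boundary of the effective
cone of the parameter space of codimension two complete intersections in
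$\PP^N$, and expected that it can be contracted. We show that the answer is
negative for every $N\ge 3$ and in every characteristic: for an infinite range
of degrees the discriminant is big. We then prove, for an infinite range of
degrees in each $\PP^N$, that a general complete intersection belongs to no
non-isotrivial complete family of smooth complete intersections.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

\begin{say} {\sl Motivation: complete families of smooth varieties}.
\label{say:motivation}
When can a smooth projective variety move in a family with a complete base and
no singular member? Here is how matters stand for subvarieties of $\PP^N$.
\begin{enumerate}
\item Smooth hypersurfaces of degree at least $3$ have an affine moduli space
(\cite{GIT}, Proposition 4.2). So do smooth complete intersections of several
hypersurfaces of one degree (\cite{BenoistQP}). Their complete families are
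therefore isotrivial.

\item Smooth curves of type $(2,3)$ in $\PP^3$ are the non-hyperelliptic curves
of genus $4$. Their complement in the Satake compactification of $M_4$ has
codimension $2$, so a general one lies in a non-isotrivial complete family.

\item Complete families of smooth non-degenerate curves in a fixed $\PP^3$ have
dimension at most $1$ (\cite{ChangRan}; see also \cite{HM}, p.~57). The first
non-trivial examples, which are isotrivial, are in \cite{BenoistCurves}.

\item For complete intersections of type $(d,e)$ in $\PP^N$ with $2\le d<e$,
Benoist asked whether the moduli space $M$, or even the Hilbert scheme $H$, of
the smooth ones contains a complete curve (\cite{BenoistBir}, Questions 0.1
and 0.2).
\end{enumerate}
\end{say}

\begin{say} {\sl The discriminant}.
\label{say:results}
The Hilbert scheme $H$ in (4) is open in a projective bundle
$$\pi: Y\longrightarrow X.$$
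Here $X$ is the projective space of forms $f$ of degree $d$, and the fiber over
$[f]$ is the projective space of forms $g$ of degree $e$ modulo $f$. The
complement $\Delta=Y\setminus H$ is the discriminant divisor. It is not ample
(\cite{BenoistQP}), and one may hope to find complete curves in $H$ by
contracting it. This leads to the following problem (\cite{BenoistBir},
Question 0.4; \cite{BenoistRes}, Question 1.7).

\medskip\noindent
{\bf Question} (Benoist). Does $\Delta$ lie on the boundary of the effective
cone of $Y$?
\medskip

Benoist proved that it does in the two degenerate cases $d=1$ and $N=1$
(\cite{BenoistBir}). For $d\ge2$, the expectation stated in \cite{BenoistRes}
is that the minimal model program of $Y$ ends by contracting $\Delta$.

We answer the Question in the negative. Over any algebraically closed field,
{\it the divisor $\Delta$ is big} in each of the following cases (Theorem
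\ref{thm:big}):
\begin{enumerate}
\item[(a)] $N\ge3$ is arbitrary, and $d$ is large in terms of $e-d$ alone;
\item[(b)] $2\le d<e$, $(d,e)\ne(2,3),(3,4)$, and $N$ is large in terms of
$d,e$.
\end{enumerate}
In these cases $\Delta$ cannot be contracted, and no complete curve in $H$
passes through a general point.

We then pass to the moduli space. In case (a), and in case (b) with $d\ge9$,
{\it $M$ carries a nonzero regular function whose non-vanishing locus is
affine} (Theorem \ref{thm:moduli}). Hence a complete family of smooth complete
intersections with one general member is isotrivial. For instance, general
space curves of type $(d,d+1)$ with $d$ large behave like hypersurfaces, and not
like curves of genus $4$. We do not decide whether special complete
intersections can move in complete families.
\end{say}

\begin{say} {\sl Morse inequalities in place of explicit sections}.
The sections of $\OO(l_1,l_2)$ that we need have a smaller ratio $l_1/l_2$ than
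the discriminant. We do not write any of them down. The line bundle in question
is not nef, but its natural metric has positive curvature outside a set of very
small measure, and the holomorphic Morse inequalities then produce many
sections. This is done in \S\S 3--5.

For the moduli space the sections must be invariant under $\SL(N+1)$. In \S 6 a
count of weights finds a representation with small highest weight among them. In
\S 7 we turn it into an invariant, at the cost of a small multiple of the
polarization of $X$.
\end{say}

\medskip\noindent
{\bf Attributions.} The space $Y$, the description of its sections and the class
of $\Delta$ are due to Benoist (\cite{BenoistDeg}, \cite{BenoistQP},
\cite{BenoistBir}). He credits the case $(N,d,e)=(3,2,3)$ of the Question to
Casalaina-Martin, Jensen and Laza. The idea of estimating a Morse integral
probabilistically is Demailly's, who used it for jet differentials
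(\cite{DemaillyGGL}). The concentration and net arguments of \S 4 are standard
in random matrix theory (\cite{Vershynin}). Proposition \ref{prop:relative} is
an effective special case of the comparison of stabilities along an equivariant
morphism due to Reichstein \cite{Reichstein} and Hu \cite{Hu}. The weight
inequality for smooth forms in its proof is of the kind used in
\cite{BenoistQP}.

\bigskip
\begin{center}
{\bf I. The Effective Cone}
\end{center}

\section{The parameter space and its discriminant}

\begin{say}
Fix $N\ge3$ and $2\le d<e$, and put $k=e-d$. The letter $e$ always denotes this
degree, and the exponential is written $\exp$. Let $S_j$ be the space of forms
of degree $j$ in $x_0,\dots,x_N$ over an algebraically closed field, and let
$G=\SL(N+1)$. Set
$$w=\dim S_d,\qquad a=\dim S_e,\qquad b=\dim S_k,\qquad \gamma=\binom ed .$$
We have $k\le b\le (N+1)^k$. Since the multiplication $S_d\otimes S_k\to S_e$
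is surjective, we also have $w\le a\le wb$.

Let $X$ be the space of lines in $S_d$. Let $\pi:Y\to X$ be the projective
bundle whose fiber over $[f]$ is the space of lines in $S_e/fS_k$. Its points
are written $[f,g]$. Let $\OO(1,0)=\pi^*\OO_X(1)$, and let $\OO(0,1)$ be the
dual of the tautological subbundle. These generate the Picard group of $Y$.
\end{say}

\begin{say}
\label{say:sections}
The pairs $(f,g)$ with $f=0$ or $g\in fS_k$ have codimension at least $2$ in
$S_d\times S_e$. Hence the sections of $\OO(l_1,l_2)$ are the polynomials $s$ on
$S_d\times S_e$ of bidegree $(l_1,l_2)$ such that
$$s(f,g+hf)=s(f,g)\quad\text{for all } h\in S_k$$
(cf.\ \cite{BenoistBir}). When $l_2>0$, we call $l_1/l_2$ the {\sl slope} of
$s$.

This condition, and the condition of $G$-invariance, are homogeneous linear
equations over $\mathbb Z$ in the coefficients of $s$. So the space of sections,
and the space of invariant sections, have at least the same dimension over any
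field as over $\CC$.
\end{say}

\begin{say}
Let $H\subset Y$ be the open set where $\{f=g=0\}$ is smooth of codimension $2$.
Its complement $\Delta$ is the zero set of an irreducible $G$-invariant section
$D$. By Th\'eor\`eme 1.3 of \cite{BenoistDeg}, the bidegree of $D$ is
$$\Big(e\sum_{i=0}^{N-1}(i+1)(d-1)^i(e-1)^{N-1-i},\ \
d\sum_{i=0}^{N-1}(N-i)(d-1)^i(e-1)^{N-1-i}\Big),$$
except that both entries are halved in characteristic $2$ when $N$ is even. Thus
the slope $r_\Delta$ of $D$ does not depend on the field.
\end{say}

\begin{lem}
\label{lem:slope}
We have $\ r_\Delta>\dfrac1N\ $ and
$\ r_\Delta\ge\Big(1+\dfrac1{N+e}\Big)\dfrac wa$.
\end{lem}

\begin{proof}
Put $u=(d-1)/(e-1)$, $P=\sum(i+1)u^i$ and $Q=\sum(N-i)u^i$, with sums over
$0\le i\le N-1$. Then $r_\Delta=eP/(dQ)$. Summation by parts gives
$$Q-P=\sum(N-1-2i)u^i=(1-u)\sum(i+1)(N-1-i)u^i\le(1-u)(N-1)P.$$
In particular $Q\le NP$, which proves the first inequality. As $1-u=k/(e-1)$ and
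$d\le e-1$, we also get
$$r_\Delta\ge\frac{e(e-1)}{d\,(e-1+(N-1)k)}\ge\frac{e}{e+Nk-k-1}.$$
On the other hand $a/w=\prod_{j=1}^k\big(1+\frac N{d+j}\big)\ge(e+Nk)/e$. Hence
$$r_\Delta\,\frac aw\ge1+\frac{k+1}{e+Nk}\ge1+\frac1{N+e}.\qedhere$$
\end{proof}

\section{Curvature and the Morse integral}

Until the end of \S 7 the ground field is $\CC$, except in Theorem
\ref{thm:big}.

\begin{say}
Declare $x_0,\dots,x_N$ orthonormal, and regard $S_j$ as the space of symmetric
tensors in $S_1^{\otimes j}$. Then $S_e\subset S_d\otimes S_k$, and
multiplication is the orthogonal projection onto $S_e$. Let $(\xi_i)$ and
$(h_j)$ be orthonormal bases of $S_d$ and $S_k$. For $\xi\in S_d$, $h\in S_k$
and $g\in S_e$ we have
\begin{gather}
\gamma^{-1}\|\xi\|^2\|h\|^2\le\|\xi h\|^2\le\|\xi\|^2\|h\|^2,
\label{eq:bombieri}\\
\sum_{i,j}|\langle\xi_ih_j,g\rangle|^2=\|g\|^2,\qquad
\sum_i\|\xi_ih\|^2=\frac ab\,\|h\|^2.
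\label{eq:traces}
\end{gather}
The lower bound in \eqref{eq:bombieri} is Bombieri's inequality (\cite{BBEM}).
The upper bound and the first identity hold because multiplication is a
projection. The left side of the second identity is a $U(N+1)$-invariant
Hermitian form in $h$ of trace $a$, so that identity follows from Schur's lemma.
\end{say}

\begin{say}
Every point of $Y$ has a representative $(f,g)$ with
$$\|f\|=\|g\|=1,\qquad g\perp fS_k,$$
and in \S\S 3--5 we use only these. Let $\Prob$ be the probability measure on
$Y$ obtained by choosing $f$ uniformly in the unit sphere of $S_d$, and then $g$
uniformly in the unit sphere of $(fS_k)^\perp$.

To a point of $Y$ we attach two functions, on $f^\perp\subset S_d$ and on $S_k$:
$$\Theta(\xi)=\sup_{h\ne0}\frac{|\langle\xi h,g\rangle|^2}{\|fh\|^2},\qquad
\Phi(h)=\sum_i|\langle\xi_ih,g\rangle|^2 .$$
If $(fh'_j)$ is an orthonormal basis of $fS_k$, then
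$\Theta(\xi)=\sum_j|\langle\xi h'_j,g\rangle|^2$. So $\Theta$ is a semipositive
Hermitian form of rank at most $b$. Let $\theta$ be its largest eigenvalue. The
Cauchy--Schwarz inequality, \eqref{eq:bombieri} and \eqref{eq:traces} give
\begin{equation}
\label{eq:theta}
\theta\le\sup_{h\ne0}\frac{\Phi(h)}{\|fh\|^2},\qquad
\theta\le\tr\Theta\le\gamma .
\end{equation}
\end{say}

\begin{defn}
For a rational number $r>0$, let $Y_r\subset Y$ be the set where $1-\Theta/r$ is
non-degenerate and has at most one negative eigenvalue. The {\sl Morse integral}
is
$$p(r)=\int_{Y_r}\det(1-\Theta/r)\,d\Prob .$$
\end{defn}

Below, $t$ tends to infinity through the integers with $tr\in\mathbb Z$. We
write
$$K_t=\binom{tr+w-1}{w-1}\binom{t+a-b-1}{a-b-1}$$
for the number of monomials of bidegree $(tr,t)$ in two sets of $w$ and $a-b$
variables.

\begin{prop}
\label{prop:morse}
We have $h^0(Y,\OO(tr,t))\ge(p(r)-o(1))K_t$. In particular, $\OO(tr,t)$ is big
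if $p(r)>0$.
\end{prop}

\begin{proof}
We use Demailly's Morse inequality (\cite{DemaillyMorse}). It says that a line
bundle $L$ with a smooth Hermitian metric, on a compact complex manifold of
dimension $n$, satisfies
$$h^0(L^j)\ge\frac{j^n}{n!}\int c_1(L)^n-o(j^n).$$
Here $c_1(L)$ is the curvature form, and the integral is over the set where it
is non-degenerate with at most one negative eigenvalue.

Let $L=\OO(l_1,l_2)$ with $l_1=rl_2>0$, and give it the metric
$$|s|^2=\frac{|s(f,g)|^2}{\|f\|^{2l_1}\dist(g,fS_k)^{2l_2}}.$$
Near $[f,g]$ we use the chart $(\xi,\zeta)\mapsto[f+\xi,g+\zeta]$, where
$\xi\in f^\perp$ and $\zeta\in(fS_k\oplus\CC g)^\perp$. Since $g+\zeta$ is
orthogonal to $fS_k$,
\begin{align*}
\dist(g+\zeta,(f+\xi)S_k)^2
&=1+\|\zeta\|^2-\sup_{h\ne0}\frac{|\langle\xi h,g+\zeta\rangle|^2}{\|(f+\xi)h\|^2}\\
&=1+\|\zeta\|^2-\Theta(\xi)+O\big((\|\xi\|+\|\zeta\|)^3\big).
\end{align*}
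So the curvature of $L$ at $[f,g]$ is the Hermitian form
$$l_1\big(\|\xi\|^2-\Theta(\xi)/r\big)+l_2\|\zeta\|^2 .$$
The domain of integration is therefore $Y_r$. The forms $\|\xi\|^2$ and
$\|\zeta\|^2$ are the Fubini--Study forms of the base and of the fiber. These
have dimensions $m=w-1$ and $m'=a-b-1$, and the product of their volume forms is
$\Prob$. Hence, with $n=m+m'$,
$$\frac{c_1(L)^n}{n!}=\frac{l_1^m}{m!}\,\frac{l_2^{m'}}{m'!}\,
\det(1-\Theta/r)\,d\Prob .$$
It remains to note that $K_t\sim (tr)^mt^{m'}/(m!\,m'!)$.
\end{proof}

\begin{lem}
\label{lem:goodbad}
Let $c>0$. Suppose that $\theta<r$ and $\det(1-\Theta/r)\ge c$ outside a set of
probability at most $q$. Then $p(r)\ge(1-q)c-q\gamma/r$.
\end{lem}

\begin{proof}
The points with $\theta<r$ lie in $Y_r$. At any point of $Y_r$, all eigenvalues
of $1-\Theta/r$ except possibly $1-\theta/r$ lie in $(0,1]$. So the integrand is
at least $-\theta/r\ge-\gamma/r$ everywhere on $Y_r$.
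\end{proof}

\section{Curvature at a random point}

We begin with a standard estimate, which will be used again in \S 6.

\begin{lem}
\label{lem:concentration}
Let $T$ be a Hermitian operator on $\CC^n$ with $0\le T\le1$. Let $\tau>0$
satisfy $\tr T\le\tau\le n$, and let $0<\delta\le1$. If $y$ is a uniformly
distributed unit vector, then
$$\big|\,n\langle Ty,y\rangle-\tr T\,\big|\le\delta\tau$$
outside a set of probability at most $4\exp(-\delta^2\tau/64)$.
\end{lem}

\begin{proof}
Let $\lambda_i$ be the eigenvalues of $T$. Write $y$ as a normalized Gaussian
vector. Then $\langle Ty,y\rangle$ has the law of $Z/Z_0$, where
$Z=\sum\lambda_iE_i$, $Z_0=\sum E_i$, and the $E_i$ are independent exponential
variables of mean $1$.

For $|x|\le1/2$, the mean of $\exp(x(E_i-1))$ is
$\exp(-x)/(1-x)\le\exp(x^2)$. So the mean of $\exp(x(Z-\tr T))$ is at most
$\exp(x^2\tau)$. Put $\epsilon=\delta/4$. Markov's inequality with
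$x=\pm\epsilon/2$ shows that $|Z-\tr T|\le\epsilon\tau$ fails with probability
at most $2\exp(-\epsilon^2\tau/4)$. In the same way $|Z_0-n|\le\epsilon n$ fails
with probability at most $2\exp(-\epsilon^2n/4)$. When both hold,
$$|nZ/Z_0-\tr T|\le\frac{2\epsilon\tau}{1-\epsilon}\le\delta\tau.\qedhere$$
\end{proof}

\begin{prop}
\label{prop:random}
Let $0<\delta\le1$ and $a/b\le\tau\le a-b$.
\begin{enumerate}
\item Outside a set of probability at most $4\cdot81^b\exp(-\delta^2\tau/64)$,
$$\Phi(h)\le(1+2\delta)\frac{\tau}{a-b}\,\|h\|^2\quad\text{for all }h\in S_k.$$
\item Outside a set of probability at most $4\cdot81^b\exp(-\delta^2a/(64b))$,
$$\|fh\|^2\ge(1-2\delta)\frac{a}{bw}\,\|h\|^2\quad\text{for all }h\in S_k.$$
\end{enumerate}
\end{prop}

\begin{proof}
The unit sphere of $S_k\cong\mathbb R^{2b}$ has a $\frac14$-net $\mathcal N$ with
at most $81^b$ points. For a Hermitian form $\Psi$, the maximum of $|\Psi|$ on
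the sphere is at most twice its maximum on $\mathcal N$ (\cite{Vershynin},
Lemmas 5.2 and 5.4).

For a unit vector $h$, let $m_h:S_d\to S_e$ be multiplication by $h$. By
\eqref{eq:bombieri} and \eqref{eq:traces}, the operators $m_h^*m_h$ and
$m_hm_h^*$ lie between $0$ and $1$ and have trace $a/b$.

To prove (1), fix $f$, and let $T_h$ be the compression of $m_hm_h^*$ to
$(fS_k)^\perp$. Then $\Phi(h)=\langle T_hg,g\rangle$ and $\tr T_h\le\tau$. By
Lemma \ref{lem:concentration}, outside a set of the stated probability the
Hermitian form $h\mapsto(a-b)\Phi(h)-\tr T_h$ has absolute value at most
$\delta\tau$ on $\mathcal N$. It is then at most $2\delta\tau$ on the whole
sphere, which gives (1).

For (2), we have $\|fh\|^2=\langle m_h^*m_hf,f\rangle$ and $a/b\le w$. Apply the
same argument to the form $h\mapsto w\|fh\|^2-\frac ab\|h\|^2$, with $a/b$ in
place of $\tau$.
\end{proof}

\section{Bigness of the discriminant}

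We bound the Morse integral in two situations. In the first, $\theta$ is almost
always at most about $w/a$, and we use the narrow margin in the second
inequality of Lemma \ref{lem:slope}.

\begin{prop}
\label{prop:close}
Put $\delta=\dfrac1{20(N+e)}$ and $r=(1+8\delta)\dfrac wa$. Assume that
\begin{equation}
\label{eq:criterion}
a\ge384\,b^2\delta^{-2}\log(1/\delta).
\end{equation}
Then $p(r)\ge\delta^b/2$ and $r_\Delta\ge r+12\delta/b$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:slope}, $r_\Delta-r\ge12\delta w/a\ge12\delta/b$.

We have $\delta\le1/120$, and \eqref{eq:criterion} gives $b\le\delta a$. So
Proposition \ref{prop:random} applies with $\tau=a/b$. By \eqref{eq:criterion},
both of its conclusions hold outside a set of probability at most
$$8\cdot81^b\exp\big(-\delta^2a/(64b)\big)\le8\cdot81^b\,\delta^{6b}
\le\delta^{4b}.$$
Where they hold, \eqref{eq:theta} gives
$$\theta\le\frac{1+2\delta}{1-2\delta}\cdot\frac w{a-b}
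\le\frac{1+2\delta}{(1-2\delta)(1-\delta)}\cdot\frac wa\le(1+6\delta)\frac wa .$$
Thus $1-\theta/r\ge\delta$. As $\Theta$ has rank at most $b$, we get
$\det(1-\Theta/r)\ge\delta^b$ there.

Finally $\gamma\le e^k\le\delta^{-b}$ and $1/r\le b\le\delta^{-b}$. Lemma
\ref{lem:goodbad} now gives
$p(r)\ge(1-\delta^{4b})\delta^b-\delta^{2b}\ge\delta^b/2$.
\end{proof}

In the second situation the margin is wide, and Bombieri's inequality replaces
Proposition \ref{prop:random} (2).

\begin{prop}
\label{prop:far}
Fix $d\ge2$ and $e\ge d+2$, and put $r=1/(2N)$. Then $r_\Delta>2r$, and
$p(r)\ge\frac12\exp(-4\gamma N)$ for all large $N$.
\end{prop}

\begin{proof}
The first assertion is in Lemma \ref{lem:slope}.

As $N\to\infty$, the number $\gamma$ is constant, $a$ has order $N^e$, and $b$
has order $N^k$, where $2\le k\le e-2$. So $\tau=aN^{-3/2}$ satisfies
$a/b\le\tau\le a-b$ for large $N$, and $b=o(\tau)$. Apply Proposition
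\ref{prop:random} (1) with $\delta=1$. Since $e\ge4$, the exceptional set has
probability at most $\exp(-N^2)$ for large $N$. Outside it,
\eqref{eq:bombieri} and \eqref{eq:theta} give
$$\theta\le\frac{3\gamma\tau}{a-b}\le6\gamma N^{-3/2}\le\frac r2 .$$
Now $1-x\ge\exp(-2x)$ for $0\le x\le1/2$. So outside the exceptional set
$$\det(1-\Theta/r)\ge\exp(-2\tr\Theta/r)\ge\exp(-4\gamma N).$$
Lemma \ref{lem:goodbad} completes the proof.
\end{proof}

The next lemma makes the bound on $d$ independent of $N$.

\begin{lem}
\label{lem:uniform}
Given $k\ge1$ and $C>0$, there is $d_0$ such that for all $N\ge3$ and $d\ge d_0$,
\begin{equation}
\label{eq:large}
w\ge C\,N^{3k+3}(N+d)^2\log(N+d).
\end{equation}
\end{lem}

\begin{proof}
Let $j=3k+6$ and $d\ge j$. If $N\ge j$, then
$w=\binom{N+d}{N}\ge\binom{N+d}{j}\ge\big(\frac{N+d}{j}\big)^j$. The right side
of \eqref{eq:large} is at most $C(N+d)^{j-1}\log(N+d)$, which is smaller once
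$d$ is large. If $3\le N<j$, then $w\ge d^3/6$, while the right side is
$O(d^2\log d)$.
\end{proof}

\begin{thm}
\label{thm:big}
There are numbers $d_0(k)$ and $N_0(d,e)$ with the following property. Assume
that either
\begin{enumerate}
\item[(a)] $N\ge3$, $e=d+k$ with $k\ge1$, and $d\ge d_0(k)$; or
\item[(b)] $2\le d<e$, $(d,e)\ne(2,3),(3,4)$, and $N\ge N_0(d,e)$.
\end{enumerate}
Then, over any algebraically closed field, $Y$ has a nonzero section of slope
less than $r_\Delta$, and $\Delta$ is big. In particular, $\Delta$ lies in the
interior of the effective cone, and no birational contraction of $Y$ contracts
it.
\end{thm}

\begin{proof}
For fixed $k$, the right side of \eqref{eq:criterion} is at most a constant
times $N^{2k}(N+d)^2\log(N+d)$. Since $a\ge w$, Lemma \ref{lem:uniform} shows
that Proposition \ref{prop:close} applies in case (a).

In case (b) with $k=1$ we have $d\ge4$. Then $a$ has order at least $N^5$, and
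the right side of \eqref{eq:criterion} has order $N^4\log N$. So Proposition
\ref{prop:close} applies again. In case (b) with $k\ge2$ we use Proposition
\ref{prop:far}.

In every case there is a rational $r<r_\Delta$ with $p(r)>0$. By Proposition
\ref{prop:morse} and \ref{say:sections}, $\OO(tr,t)$ is big over any field. The
class of $\Delta$ is a positive combination of this class and the nef class
$\OO(1,0)$, so it is big. A divisor contracted by a birational contraction has
Iitaka dimension $0$, so $\Delta$ is not such a divisor.
\end{proof}

\begin{rem}
The bounds are effective but far from sharp. For example, \eqref{eq:criterion}
holds for $N=3$, $e=d+1$ and $d\ge10^9$. Our estimates say nothing about the
pairs $(2,3)$ and $(3,4)$.
\end{rem}

\bigskip
\begin{center}
{\bf II. Complete Families}
\end{center}

\section{Sections of small weight}

\begin{say}
\label{say:casimir}
We identify the weights of $G$ with vectors $\chi=(\chi_0,\dots,\chi_N)$ of sum
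zero, and write $|\chi|$ for the Euclidean norm. Let $V_\nu$ be the irreducible
module with highest weight $\nu$. All its weights satisfy $|\chi|\le|\nu|$.

We also need a bound in the other direction. The Casimir operator acts on
$V_\nu$ by a scalar which is at least $|\nu|^2$. The trace form of $V_\nu$ is
proportional to the standard one, so the Cartan subalgebra contributes the
fraction $\operatorname{rank}G/\dim G=1/(N+2)$ of the trace of the Casimir
operator. Thus the mean of $|\chi|^2$ over the weights of $V_\nu$, counted with
multiplicity, is at least $|\nu|^2/(N+2)$. By Weyl group symmetry,
\begin{equation}
\label{eq:casimir}
\text{mean of }\chi_1^2\ \ge\ \frac{|\nu|^2}{(N+1)(N+2)} .
\end{equation}
\end{say}

\begin{prop}
\label{prop:small}
Let $0<r\le2$ be rational with $p(r)>0$. Suppose that $0<\eta\le1/2$ satisfies
\begin{equation}
\label{eq:eta}
b\le\eta a,\qquad
\frac{\eta^2w}{64(N+1)}>\log\frac{8(N+1)^2}{p(r)\,\eta^2}.
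\end{equation}
Then for all large $t$, the module $H^0(Y,\OO(tr,t))$ contains some $V_\nu$ with
$|\nu|\le9e\eta t$.
\end{prop}

\begin{proof}
Let $S'\subset S_e$ be spanned by the $a-b$ monomials not divisible by $x_0^d$.
If $x_0^d$ occurs in $f$, division by $f$ gives $S_e=fS_k\oplus S'$. By
\ref{say:sections}, a section is therefore determined by its restriction to
$S_d\times S'$. Restriction commutes with the diagonal torus. So the weights of
$H^0(Y,\OO(tr,t))$, with multiplicity, are among the weights of the $K_t$
monomials of bidegree $(tr,t)$ on $S_d\times S'$.

Such a monomial is $\prod f_\alpha^{m_\alpha}\prod g_\beta^{n_\beta}$, where
$f_\alpha$ and $g_\beta$ are the coefficients of $x^\alpha$ in $f$ and of
$x^\beta$ in $g$. Its weight has $\chi_1=-tv$, where
$$v=\frac1t\Big(\sum m_\alpha\alpha_1+\sum n_\beta\beta_1\Big)
-\frac{rd+e}{N+1}.$$
Note that $|v|\le rd+e\le3e$.

Choose one of the $K_t$ monomials uniformly at random. As $t\to\infty$, the pair
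$\big((m_\alpha/tr),(n_\beta/t)\big)$ becomes uniformly distributed on a product
of two simplices. The uniform measure on a simplex is the law of the squared
moduli of the coordinates of a uniform complex unit vector. So $v$ converges in
law to
$$v_\infty=rd\Big(\langle Ty,y\rangle-\frac1{N+1}\Big)
+e\Big(\langle T'y',y'\rangle-\frac1{N+1}\Big).$$
Here $y\in\CC^w$ and $y'\in\CC^{a-b}$ are uniform unit vectors, and $T,T'$ are
diagonal with entries $\alpha_1/d$ and $\beta_1/e$. We have
$$\tr T=\frac w{N+1},\qquad \tr T'=\frac{a-bk/e}{N+1}.$$

Apply Lemma \ref{lem:concentration} with $\delta=\eta$ to $T$ and $T'$, taking
$\tau=w/(N+1)$ and $\tau=a/(N+1)$ respectively. Outside a set of probability at
most $q=8\exp\big(-\eta^2w/(64(N+1))\big)$ we obtain
$$\Big|\langle Ty,y\rangle-\frac1{N+1}\Big|\le\frac{\eta}{N+1},\qquad
\Big|\langle T'y',y'\rangle-\frac1{N+1}\Big|
\le\frac{\eta a+b}{(a-b)(N+1)}\le\frac{4\eta}{N+1}.$$
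There $|v_\infty|\le6e\eta/(N+1)$. Consequently at most $(q+o(1))K_t$ monomials
have $|v|\ge7e\eta/(N+1)$.

By Proposition \ref{prop:morse}, $H^0(Y,\OO(tr,t))$ has at least
$(p(r)-o(1))K_t$ weights. By \eqref{eq:eta}, $q/p(r)<\eta^2/(N+1)^2$. So for
large $t$ the mean of $v^2$ over these weights is at most
$$\frac{49e^2\eta^2}{(N+1)^2}+9e^2\,\frac{q+o(1)}{p(r)-o(1)}
\le\frac{58e^2\eta^2}{(N+1)^2}.$$
The same bound holds for the mean over some irreducible summand $V_\nu$. By
\eqref{eq:casimir}, this summand has
$|\nu|^2\le58\,\frac{N+2}{N+1}\,e^2\eta^2t^2\le81e^2\eta^2t^2$.
\end{proof}

\section{From covariants to invariants}

\begin{say}
Let $V$ be a $G$-module, and consider the projection $X\times\PP(V)\to X$. By
\cite{Reichstein} and \cite{Hu}, every point lying over a stable point of $X$ is
stable for $\OO(l,1)$ when $l\gg0$. Since the gap between $r$ and $r_\Delta$ is
small, we need to know how large $l$ must be.
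\end{say}

\begin{prop}
\label{prop:relative}
Let $d\ge3$, and suppose that every weight of $V$ satisfies $|\chi|\le\Lambda$.
Let $f\in S_d$ define a smooth hypersurface, and let $0\ne z\in V$. Then
$([f],[z])\in X\times\PP(V)$ is semistable for $\OO(l,1)$ for every positive
integer
$$l\ge\frac{(N+1)\Lambda}{d-2}.$$
\end{prop}

\begin{proof}
Take a one-parameter subgroup of $G$. In suitable coordinates it acts on
$x_0,\dots,x_N$ with weights $\rho_0\ge\dots\ge\rho_N$ of sum zero. Let $\mu$ be
the largest weight of a monomial of $f$. By the Hilbert--Mumford criterion
(\cite{GIT}, Theorem 2.1), it suffices to show that
$l\mu+\sum\chi_j\rho_j\ge0$ for every weight $\chi$ of $V$.

We claim that
$$\mu\ge(d-1)\rho_j+\rho_{N-j}\qquad(0\le j\le N).$$
Suppose this fails for some $j$. Then $f$ contains no product of a variable
$x_i$, $i\le N-j$, with a monomial in $x_0,\dots,x_j$. So the derivatives
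$\partial f/\partial x_i$ with $i\le N-j$ vanish on the subspace
$\PP^j=\{x_{j+1}=\dots=x_N=0\}$. The other $j$ derivatives have a common zero on
this $\PP^j$. This contradicts smoothness and proves the claim.

Applying the claim to both $j$ and $N-j$, we get
$$\mu\ge\frac d2(\rho_j+\rho_{N-j})+\frac{d-2}2\,|\rho_j-\rho_{N-j}| .$$
Let $c$ be a median of the $\rho_j$, so that
$|\rho_j-\rho_{N-j}|=|\rho_j-c|+|\rho_{N-j}-c|$. Summing over $j$ gives
$$(N+1)\mu\ge(d-2)\sum_j|\rho_j-c| .$$
On the other hand
$\sum\chi_j\rho_j=\sum\chi_j(\rho_j-c)\ge-\Lambda\sum|\rho_j-c|$. The
proposition follows.
\end{proof}

\begin{cor}
\label{cor:invariant}
Keep the hypotheses of Proposition \ref{prop:small}, and let $d\ge3$. Then $Y$
has a nonzero $G$-invariant section of slope less than $r+10(k+3)(N+1)\eta$.
\end{cor}

\begin{proof}
Let $V_\nu\subset H^0(Y,\OO(tr,t))$ be given by Proposition \ref{prop:small}.
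Evaluation is a nonzero $G$-equivariant polynomial map
$$z:S_d\times S_e\longrightarrow V_\nu^*$$
of bidegree $(tr,t)$, with $z(f,g+hf)=z(f,g)$. Choose $(f_0,g_0)$ such that
$f_0$ is smooth and $z(f_0,g_0)\ne0$.

Let $l$ be the least integer with $l\ge9(k+3)(N+1)\eta t$. Since
$e/(d-2)\le k+3$, Proposition \ref{prop:relative} applies to $V_\nu^*$ with
$\Lambda=9e\eta t$. So for some $j\ge1$ there is an invariant polynomial $I$ on
$S_d\times V_\nu^*$, of bidegree $(jl,j)$, which does not vanish at
$(f_0,z(f_0,g_0))$. Then
$$s(f,g)=I(f,z(f,g))$$
is a nonzero invariant section of $\OO(j(l+tr),jt)$. Its slope is $r+l/t$, which
satisfies the bound when $t$ is large.
\end{proof}

\section{The Hilbert scheme and the moduli space}

\begin{say}
The ground field is again any algebraically closed field. The group
$\operatorname{PGL}(N+1)$ acts properly on $H$, and the quotient $M$ is a
separated algebraic space (\cite{BenoistSep}, Th\'eor\`eme 1.7 and Corollaire
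1.8). It is the coarse moduli space of smooth complete intersections of type
$(d,e)$. By a {\sl family} of these over a variety $B$ we mean a subscheme of a
$\PP^N$-bundle over $B$, flat over $B$, whose fibers are such complete
intersections. A family defines a morphism $B\to M$.

For a regular function $\varphi$, we write $H_\varphi$ or $M_\varphi$ for the
set where it does not vanish.
\end{say}

\begin{lem}
\label{lem:function}
Let $s$ be a nonzero section on $Y$ of slope less than $r_\Delta$. Then there is
a nonzero regular function $\varphi$ on $H$ such that $H_\varphi$ is affine. If
$s$ is $G$-invariant, then $\varphi$ descends to $M$, and $M_\varphi$ is affine.
\end{lem}

\begin{proof}
Let $(l_1,l_2)$ and $(n_1,n_2)$ be the bidegrees of $s$ and $D$. Then
$u=n_1l_2-n_2l_1$ is positive. Let $D_0$ be the discriminant of $f$, an
invariant section of $\OO(n_0,0)$ for some $n_0>0$. The quotient
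$$\varphi=\frac{s^{\,n_0n_2}\,D_0^{\,u}}{D^{\,n_0l_2}}$$
has bidegree $(0,0)$, so it is a regular function on $H$.

For every $j\ge1$, the set $H_\varphi$ is the complement in $Y$ of the zeros of
$sDD_0^j$. Since $\OO(0,1)$ is $\pi$-ample, this is a section of an ample line
bundle when $j\gg0$. Hence $H_\varphi$ is affine.

If $s$ is invariant, so is $\varphi$. The quotient of an affine variety by a
proper action of a reductive group is affine (\cite{GIT}; see the proof of
Th\'eor\`eme 1.1 (i) in \cite{BenoistQP}). So $M_\varphi$ is affine.
\end{proof}

\begin{cor}
\label{cor:hilbert}
In the cases of Theorem \ref{thm:big}, all complete curves in $H$ lie in one
proper closed subset.
\end{cor}

\begin{proof}
The function $\varphi$ of Lemma \ref{lem:function} is constant on an irreducible
complete curve. The constant is zero, because the affine variety $H_\varphi$
contains no complete curve.
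\end{proof}

\begin{thm}
\label{thm:moduli}
There are numbers $d_1(k)$ and $N_1(d,e)$ with the following property. Assume
that either
\begin{enumerate}
\item[(a)] $N\ge3$, $e=d+k$ with $k\ge1$, and $d\ge d_1(k)$; or
\item[(b)] $9\le d<e$ and $N\ge N_1(d,e)$.
\end{enumerate}
Then, over any algebraically closed field, there is a nonzero regular function
$\varphi$ on $M$ such that $M_\varphi$ is affine. If a family over a complete
connected variety has one member in the dense open set $M_\varphi$, then all its
members are projectively equivalent.
\end{thm}

\begin{proof}
The last assertion follows from the first. Indeed, $\varphi$ is constant on the
base, so the base maps into the affine variety $M_\varphi$, and hence to a
point.

By Lemma \ref{lem:function} and \ref{say:sections}, it remains to find a nonzero
invariant section of slope less than $r_\Delta$ over $\CC$. We may assume that
$d\ge3$.

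First take $\delta$ and $r$ as in Proposition \ref{prop:close}, so that $r\le2$,
and put
$$\eta=\frac{\delta}{b(k+3)(N+1)} .$$
With implied constants depending only on $k$, we have
$$\eta^{-1}=O\big(N^{k+1}(N+d)\big),\qquad
\log\frac{16(N+1)^2}{\delta^b\eta^2}=O\big(N^k\log(N+d)\big).$$
Suppose that \eqref{eq:large} holds with a constant $C$ that is large in terms
of $k$. Then \eqref{eq:criterion} holds, so $p(r)\ge\delta^b/2$. The two
estimates above then give \eqref{eq:eta}. By Corollary \ref{cor:invariant} there
is a nonzero invariant section of slope less than
$$r+10\delta/b<r_\Delta .$$
By Lemma \ref{lem:uniform}, this settles case (a). It also settles case (b) when
$k=1$. For then $w$ has order at least $N^9$, while the right side of
\eqref{eq:large} has order $N^8\log N$.

In case (b) with $k\ge2$, take $r=1/(2N)$ and
$$\eta=\frac1{20(k+3)N(N+1)} .$$
Let $N\to\infty$. Then $b/a$ has order $N^{-d}$, so $b\le\eta a$. The left side
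of the second inequality in \eqref{eq:eta} has order $N^{d-5}$, and its right
side is $O(N)$ by Proposition \ref{prop:far}. So \eqref{eq:eta} holds for large
$N$. Corollary \ref{cor:invariant} gives a nonzero invariant section of slope
less than $1/N<r_\Delta$.
\end{proof}

\begin{rem}
Some restriction on $(N,d,e)$ is necessary in Theorem \ref{thm:moduli}, since by
\ref{say:motivation} (2) the conclusion fails for $(3,2,3)$. Our method gives no
control of the divisor $\{\varphi=0\}$. In the cases treated here, the existence
questions of \ref{say:motivation} (4) are reduced to that divisor, and they
remain open on it.
\end{rem}

\end{document}
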